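\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathsf{qc}}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
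\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rshom}{\mathbf{R}\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\title[Localizing and colocalizing subcategories at once]
{Classifying localizing and colocalizing subcategories on schemes by a single argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a scheme $X$ \emph{point generated} when no nonzero object of $\Dqc(X)$ is right orthogonal to all the residue fields of $X$. Alonso, Jerem\'{\i}as and Loureiro showed that if such a scheme is quasi-compact and quasi-separated, then its subsets parametrize both the localizing $\otimes$-ideals and the colocalizing $\CH$-coideals of $\Dqc(X)$, and orthogonality exchanges the two families.

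We obtain both classifications from one cycle of three inclusions. The proof uses neither Grothendieck duality nor compact generation, and it applies to every point generated scheme.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two theorems of Neeman describe the derived category of a commutative noetherian ring $R$ through its residue fields. A localizing subcategory of $\D(R)$, that is, a triangulated subcategory closed under coproducts, is generated by the residue fields it contains, and every set of residue fields occurs \cite{N1}. The same is true of colocalizing subcategories, for which products replace coproducts \cite{N3}.

We review how these results reached schemes. Outside the affine case one restricts attention to localizing subcategories stable under tensor product with any object (\emph{$\otimes$-ideals}) and to colocalizing subcategories stable under internal hom from any object (\emph{$\CH$-coideals}). On a noetherian scheme the former were classified in \cite{AJS2}, and again in \cite{St}. For the latter, the theory of cosupport begun in \cite{BIK} led to the classifications in \cite{V} and \cite{BCHS}. Alonso, Jerem\'{\i}as and Loureiro \cite{AJL1} then found a much more direct route. They treat concentrated (quasi-compact and quasi-separated) schemes, and assume only that the sheaves $\CK(x)$ attached to the residue fields generate $\Dqc(X)$. Such schemes are called \emph{point generated}.

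Later work has widened the setting. Barthel, Heard, Sanders and Zou \cite{BHSZ} use the homological spectrum to classify the localizing ideals of a rigidly-compactly generated category that is generated by its tensor triangular residue fields. Lank \cite{La} classifies localizing ideals on algebraic spaces by reduction to schemes, and \cite{AJL2} deals with differential graded algebras. Balchin, G\'omez and Stevenson \cite{BGS} study which rings are point generated. For the two classifications on schemes, the simplest proof known to us remains that of \cite{AJL1}, and our purpose is to simplify it.

Here are the statements. For $W\subset X$, let $\Loc(W)$ and $\Col(W)$ be the localizing and the colocalizing subcategory of $\Dqc(X)$ generated by the $\CK(x)$ with $x\in W$. For a subcategory $\sS$, put $\sP(\sS):=\{\,x\in X\mid \CK(x)\in\sS\,\}$.

\begin{theorem}[see Theorem \ref{main}]\label{A}
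On a point generated scheme $X$, the maps $\sP$ and $\Loc$ are inverse bijections
\[
\{\,\text{localizing $\otimes$-ideals of $\Dqc(X)$}\,\}
\;\rightleftarrows\;
\{\,\text{subsets of $X$}\,\}.
\]
\end{theorem}

\begin{theorem}[see Theorem \ref{main}]\label{B}
On a point generated scheme $X$, the maps $\sP$ and $\Col$ are inverse bijections
\[
\{\,\text{colocalizing $\CH$-coideals of $\Dqc(X)$}\,\}
\;\rightleftarrows\;
\{\,\text{subsets of $X$}\,\}.
\]
\end{theorem}

Moreover, complementary subsets $Z$ and $Y$ satisfy $\Loc(Z)^\perp=\Col(Y)$ and ${}^\perp\Col(Y)=\Loc(Z)$ (Corollary \ref{perp}). For concentrated $X$ these are Theorems 4.8 and 5.9 and Corollary 5.11 of \cite{AJL1}.

The proof is simpler than the one in \cite{AJL1} in three ways.

First, it needs no duality theory. In \cite{AJL1} the internal hom $\CN=[\CK(x),\CM]$ is computed with the twisted inverse image functor and the internal form of Grothendieck duality. We do not compute it. It is a retract of $\CK(x)\otimes\CN$, so one calculation of a tensor product, done on stalks, serves for both theorems.

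Second, it needs no compact generation. In \cite{AJL1} the products and internal homs of $\Dqc(X)$ rest on the theorem of Bondal and Van den Bergh. But the Bousfield localization attached to the residue fields, which is used in any case to exploit point generation, already provides a right adjoint to $\Dqc(X)\hookrightarrow\D(X)$. After these two changes there is no reason to assume $X$ concentrated. Besides the basic formalism of derived categories of sheaves, we quote only the existence of Bousfield localizations (\ref{bousfield}), and we apply it once.

Third, the four generation arguments of \cite[Propositions 4.2, 4.7, 5.2 and 5.8]{AJL1} become one. To a subset we attach a subcategory defined by vanishing conditions, which is visibly an ideal or a coideal, and the same three inclusions then prove both theorems.

The ingredients have known sources. Building $\CO_X$ from residue fields and carrying this construction over to any object is the key idea of \cite{AJL1}, and we keep it; see also \cite[\S 8]{BIK}. The splitting of $\CK(x)\otimes\CM$ goes back to \cite{BN} and \cite{N1} in the affine case. Proposition \ref{key} adapts the familiar argument on modules over a field object in stable homotopy theory \cite[\S 3.7]{HPS}. Viewing the tensor product and the internal hom as two actions of one category follows \cite{BCHS}, see also \cite{V}.

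The paper is arranged as follows. Section \ref{s1} fixes notation and contains the calculation on stalks. Section \ref{s2} derives the structure of $\Dqc(X)$ from point generation. The theorems are proved in section \ref{s3}. Section \ref{s4} is a supplement, on which they do not depend: it gives a short proof that noetherian schemes are point generated, so that Neeman's two theorems are recovered as well.

\section{Preliminaries on sheaves and points}\label{s1}

In this section $X$ is any scheme. Subcategories are full and closed under isomorphism.

\begin{para}\label{basic}
\textbf{Derived categories}.
Let $\D(X)$ be the derived category of all $\CO_X$-modules. It has coproducts and products, and it is closed symmetric monoidal for the derived tensor product, written $\otimes$, and $\rshom$. Both are exact in each variable. The complexes with quasi-coherent cohomology form a localizing subcategory $\Dqc(X)$ that is closed under $\otimes$. For these facts, for K-flat resolutions and for the adjunction between derived inverse and direct images, see \cite{Sp} and \cite[Chapters 2 and 3]{Li}.

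Localizing and colocalizing subcategories are closed under direct summands, by Eilenberg's swindle. Namely, let $\CN$ be a summand of $\CM$, and let $\CP$ be the coproduct or the product of countably many copies of $\CM$. Then $\CP\cong\CN\oplus\CP$, so $\CN$ is the cone of an endomorphism of $\CP$.

The right orthogonal $\sS^\perp$ of a class $\sS\subset\Dqc(X)$ consists of the $\CM\in\Dqc(X)$ with $\Hom(\CF,\CM[n])=0$ for all $\CF\in\sS$ and $n\in\mathbb Z$. The left orthogonal ${}^\perp\sS$ is defined symmetrically.
\end{para}

\begin{para}\label{fields}
\textbf{Residue fields}.
For $x\in X$, write $\CO_x$ for the local ring, $k(x)$ for its residue field and $j_x\colon\Spec k(x)\to X$ for the canonical map. If $V$ is a $k(x)$-vector space, then $j_{x*}V$ is a quasi-coherent skyscraper sheaf, with stalk $V$ at the points of $\overline{\{x\}}$ and stalk $0$ elsewhere. Hence $j_{x*}$ is exact and faithful and commutes with direct sums. Put
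\[
\CK(x):=j_{x*}k(x).
\]
This is a sheaf of $\CO_X$-algebras, and $\End(\CK(x))=\Hom_{\CO_x}(k(x),k(x))=k(x)$ is a field. An object $V$ of $\D(k(x))$ is isomorphic to its cohomology, so $j_{x*}V$ is a coproduct of shifts of $\CK(x)$.
\end{para}

The only geometric input is the following case of the projection formula.

\begin{lemma}\label{stalk}
For $x\in X$ and $\CM\in\Dqc(X)$ there is an isomorphism $\CK(x)\otimes\CM\cong j_{x*}\LL j_x^*\CM$.
\end{lemma}

\begin{proof}
Take $\CM$ to be K-flat, so that its stalks are K-flat too, and consider the natural map of complexes $\CK(x)\otimes_{\CO_X}\CM\to j_{x*}(k(x)\otimes_{\CO_x}\CM_x)$. Both sides vanish outside $\overline{\{x\}}$. At $y\in\overline{\{x\}}$ the map is obtained by applying $k(x)\otimes_{\CO_x}-$ to
\[
\CO_x\otimes_{\CO_y}\CM_y\longrightarrow\CM_x .
\]
This is a quasi-isomorphism, since $\CO_x$ is a localization of $\CO_y$ and $\CM$ has quasi-coherent cohomology. Its source and target are K-flat over $\CO_x$, so it remains a quasi-isomorphism after tensoring.
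\end{proof}

\begin{corollary}\label{distinct}
If $x\neq y$, then $\CK(x)\otimes\CK(y)=0$, and $\Hom(\CK(x)\otimes\CG,\CK(y))=0$ for all $\CG\in\Dqc(X)$.
\end{corollary}

\begin{proof}
By the lemma, $\CK(x)\otimes\CK(y)$ is both a coproduct of shifts of $\CK(x)$ and a coproduct of shifts of $\CK(y)$. If it were nonzero, the support of its cohomology would be $\overline{\{x\}}=\overline{\{y\}}$, forcing $x=y$. Thus $\CK(y)\otimes\CK(x)\otimes\CG=0$, and the lemma gives $\LL j_y^*(\CK(x)\otimes\CG)=0$. The second claim follows by adjunction.
\end{proof}

\section{The derived category of a point generated scheme}\label{s2}

\begin{definition}[{\cite[Definition 3.2]{AJL1}}]
A scheme $X$ is \emph{point generated} if $\{\,\CK(x)\mid x\in X\,\}^\perp=0$ in $\Dqc(X)$.
\end{definition}

\begin{para}\label{bousfield}
\textbf{Bousfield localization}.
We use the following general result \cite[Theorem 5.7]{AJS1}: \emph{in the derived category of a Grothendieck category, the inclusion of the localizing subcategory generated by a set of objects has a right adjoint}. Like every adjoint of an exact functor, this right adjoint is exact \cite[Lemma 5.3.6]{N2}.
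\end{para}

\begin{lemma}\label{generate}
If $X$ is point generated, then $\Dqc(X)=\Loc(X)$, and the inclusion $\Dqc(X)\hookrightarrow\D(X)$ has an exact right adjoint $\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the right adjoint of $\Loc(X)\hookrightarrow\D(X)$ given by \ref{bousfield}. For $\CM\in\Dqc(X)$, the cone of the counit $\gamma\CM\to\CM$ lies in $\Dqc(X)$ and is right orthogonal to $\Loc(X)$. It is therefore zero, and $\CM\cong\gamma\CM\in\Loc(X)$.
\end{proof}

\begin{para}\label{closed}
\textbf{Products and internal homs}.
Let $X$ be point generated. Applying $\gamma$ to products in $\D(X)$ gives products in $\Dqc(X)$. The bifunctor $[\CF,\CM]:=\gamma\,\rshom(\CF,\CM)$ is exact in each variable and satisfies
\begin{equation}\label{adj}
\Hom(\CF\otimes\CG,\CM)\cong\Hom(\CG,[\CF,\CM])
\qquad(\CF,\CG,\CM\in\Dqc(X)).
\end{equation}
So it is the internal hom of $\Dqc(X)$; in particular it agrees with the one in \cite{AJL1} when $X$ is concentrated. By \eqref{adj}, it preserves products in $\CM$ and turns coproducts in $\CF$ into products, and we have $[\CO_X,\CM]\cong\CM$ and $[\CG,[\CF,\CM]]\cong[\CF\otimes\CG,\CM]$.
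\end{para}

\section{Ideals and coideals determined by points}\label{s3}

In this section $X$ is point generated, and all objects and subcategories are taken in $\Dqc(X)$.

\begin{para}\label{action}
\textbf{A common notation}.
Fix one of the two columns below.
\[
\begin{array}{l|l|l}
 & \text{Theorem \ref{A}} & \text{Theorem \ref{B}}\\ \hline
\CF*\CM & \CF\otimes\CM & [\CF,\CM]\\
\text{$*$-localizing} & \text{localizing} & \text{colocalizing}\\
\gen{W} & \Loc(W) & \Col(W)
\end{array}
\]
A \emph{$*$-ideal} is a $*$-localizing subcategory stable under $\CF*-$ for every $\CF$. Thus it is a localizing $\otimes$-ideal in the first column and a colocalizing $\CH$-coideal in the second. In both columns $\CO_X*\CM\cong\CM$ and $\CF*(\CG*\CM)\cong\CG*(\CF*\CM)$. Together with exactness and the behavior of $*$ on coproducts and products, this gives:
\begin{enumerate}
\item[(a)] for any $\CF$, the subcategory $\{\,\CM\mid\CF*\CM=0\,\}$ is a $*$-ideal;
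\item[(b)] for any $\CM$ and any $*$-localizing $\sS$, the subcategory $\{\,\CF\mid\CF*\CM\in\sS\,\}$ is localizing.
\end{enumerate}
We also have:
\begin{enumerate}
\item[(c)] $\CK(x)*\CK(y)=0$ if and only if $x\neq y$.
\end{enumerate}
Indeed, the vanishing follows from Corollary \ref{distinct} and \eqref{adj}. For $x=y$, the multiplication $\CK(x)\otimes\CK(x)\to\CK(x)$ and the map $\CO_X\to[\CK(x),\CK(x)]$ adjoint to the identity are nonzero.
\end{para}

\begin{proposition}\label{key}
For any point $x$ and any $\CM$, the object $\CN:=\CK(x)*\CM$ belongs to $\gen{\{x\}}$. If $\CN\neq0$, then a shift of $\CK(x)$ is a direct summand of $\CN$.
\end{proposition}

\begin{proof}
Write $\CK=\CK(x)$, $k=k(x)$ and $j=j_x$. We first show that \emph{$\CN$ is a direct summand of $j_*V$ for some $V\in\D(k)$}. For $\CN=\CK\otimes\CM$ this follows from Lemma \ref{stalk}. For $\CN=[\CK,\CM]$, the multiplication of $\CK$ and the evaluation map give
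\[
\CK\otimes\CK\otimes\CN\longrightarrow\CK\otimes\CN\longrightarrow\CM,
\]
and hence a map $\CK\otimes\CN\to\CN$ by \eqref{adj}. Precompose it with the map $\CN\to\CK\otimes\CN$ induced by the unit $\CO_X\to\CK$. The result is adjoint to the evaluation, so it is $\id_\CN$. Thus $\CN$ is a summand of $\CK\otimes\CN$, and Lemma \ref{stalk} applies again.

The graded vector space $V$ is a coproduct of shifts of $k$, and it is a summand of a product of shifts of $k$. The functor $j_*\colon\D(k)\to\Dqc(X)$ preserves coproducts by \ref{fields}, and it preserves products because it is right adjoint to $\LL j^*$. So $j_*V$ and its summand $\CN$ lie in $\gen{\{x\}}$.

Finally, write $j_*V=\bigoplus_i\CK[n_i]$. If $\CN\neq0$, the idempotent $j_*V\to\CN\to j_*V$ is nonzero on cohomology sheaves, and so is one of its components
\[
\CK[n_i]\longrightarrow\CN\longrightarrow\CK[n_l].
\]
Then $n_i=n_l$, and this composite is a nonzero element of the field $\End(\CK)$. It is therefore invertible, and $\CK[n_i]$ is a summand of $\CN$.
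\end{proof}

\begin{theorem}\label{main}
The map $W\mapsto\gen{W}$ is a bijection from the subsets of $X$ onto the $*$-ideals of $\Dqc(X)$, with inverse $\sP$. Moreover, $\gen{W}$ is equal to
\[
\sN_W:=\{\,\CM\mid\CK(x)*\CM=0\text{ for all }x\notin W\,\}.
\]
\end{theorem}

\begin{proof}
For every $W\subset X$, the subcategory $\sN_W$ is a $*$-ideal by \ref{action}(a), and $\sP(\sN_W)=W$ by \ref{action}(c). So it suffices to show that any $*$-ideal $\sS$, with $W:=\sP(\sS)$, satisfies
\[
\gen{W}\subset\sS\subset\sN_W\subset\gen{W}.
\]
The first inclusion holds by the definition of $W$.

Let $\CM\in\sS$ and $x\notin W$. The object $\CK(x)*\CM$ lies in $\sS$ and $\CK(x)$ does not, so no shift of $\CK(x)$ is a summand of it. By Proposition \ref{key} it is zero. Hence $\CM\in\sN_W$.

Let $\CM\in\sN_W$. The subcategory $\{\,\CF\mid\CF*\CM\in\gen{W}\,\}$ is localizing by \ref{action}(b). It contains $\CK(x)$ for $x\in W$ by Proposition \ref{key}, and for $x\notin W$ because then $\CK(x)*\CM=0$. By Lemma \ref{generate} it contains $\CO_X$. Hence $\CM\cong\CO_X*\CM\in\gen{W}$.
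\end{proof}

\begin{corollary}\label{perp}
If $Z\subset X$ and $Y=X\setminus Z$, then $\Loc(Z)^\perp=\Col(Y)$ and ${}^\perp\Col(Y)=\Loc(Z)$. Consequently, right and left orthogonals are inverse bijections between localizing $\otimes$-ideals and colocalizing $\CH$-coideals.
\end{corollary}

\begin{proof}
By \eqref{adj}, the right orthogonal of the $\otimes$-ideal $\Loc(Z)$ is a colocalizing $\CH$-coideal, and the left orthogonal of the $\CH$-coideal $\Col(Y)$ is a localizing $\otimes$-ideal. Orthogonality can be tested on generators, so Corollary \ref{distinct}, with $\CG$ a shift of $\CO_X$, gives $\sP(\Loc(Z)^\perp)=Y$ and $\sP({}^\perp\Col(Y))=Z$. Now apply Theorem \ref{main}.
\end{proof}

\section{Further remarks on the noetherian case}\label{s4}

The next result is \cite[Theorem 3.6]{AJL1}, where it is proved with local cohomology; its affine case is in \cite{N1}. We use instead Grothendieck's d\'evissage of coherent sheaves. The comparison of a sheaf with its generic stalk is also the inductive step in \cite[Theorem 2.1]{BGS}.

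\begin{theorem}\label{noeth}
Every noetherian scheme $X$ is point generated.
\end{theorem}

\begin{proof}
It suffices to show that $\CO_X\in\Loc(X)$. Indeed, tensoring with $\CM\in\Dqc(X)$ then gives $\CM\in\Loc(X)$ by Lemma \ref{stalk}. So if $\CM$ is right orthogonal to all the $\CK(x)$, it is orthogonal to itself and vanishes.

Suppose that some coherent sheaf lies outside $\Loc(X)$. Choose such a sheaf $\CF$ with maximal annihilator $\CI$. If $\CI_1,\CI_2\supsetneq\CI$ were coherent ideals with $\CI_1\CI_2\subset\CI$, then $\CI_1\CF$ and $\CF/\CI_1\CF$ would lie in $\Loc(X)$ by maximality, and so would $\CF$. Hence $\CI$ defines an integral closed subscheme. Let $x$ be its generic point.

Let $\sT$ be the class of quasi-coherent sheaves that are killed by $\CI$ and have zero stalk at $x$. The stalk $\CF_x$ is a $k(x)$-vector space, and the natural map $\CF\to j_{x*}\CF_x$ has its target in $\Loc(X)$ and its kernel and cokernel in $\sT$. We thus reach a contradiction by showing that $\sT\subset\Loc(X)$.

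A coherent member of $\sT$ has annihilator strictly larger than $\CI$, so it lies in $\Loc(X)$. An arbitrary member is a quotient of the direct sum of its coherent subsheaves, and the kernel is again in $\sT$. It therefore has a left resolution $\CP$ by sheaves in $\Loc(X)$. The bounded subcomplexes $\CP_n=(\CP^{-n}\to\dots\to\CP^0)$ lie in $\Loc(X)$, and so does their union $\CP$, by the telescope sequence $0\to\bigoplus_n\CP_n\to\bigoplus_n\CP_n\to\CP\to0$.
\end{proof}

\begin{remark*}
Let $X=\Spec R$ with $R$ noetherian. Then $\Dqc(X)\simeq\D(R)$ by \cite{BN}, and $R$ generates this category as a localizing subcategory. So every $*$-localizing subcategory is a $*$-ideal, by \ref{action}(b). Theorems \ref{main} and \ref{noeth} therefore give the classifications of \cite{N1} and \cite{N3}.
\end{remark*}

\end{document}
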